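\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{rem}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\D}{\mathcal D}
\newcommand{\Pc}{\mathcal P}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}

\title{Large Stepsizes Cannot Accelerate the Stochastic Gradient Method for Smooth Strongly Convex Finite Sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how much the stochastic gradient method can gain from its stepsizes and sampling order on a $1$-strongly convex average of $n$ convex, $M$-smooth functions. For $n=1$, large stepsizes reduce the dependence on $M$ to $M^{0.7864}$. We show that this gain disappears for every $n\ge2$. There are two piecewise quadratic functions on the plane, with a common minimizer, on which every sequence of real stepsizes and every order need $\Omega(M\log(1/\epsilon))$ iterations. With nonnegative stepsizes, the linear dependence on $M$ persists for every mini-batch size below $n$. We then prove that, for $M$ above an absolute constant, the optimal number of iterations for the last iterate to reach squared distance $\epsilon$ is
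\[
\Theta\Bigl(M\log\frac{R^2}{\epsilon}+\min\Bigl\{\frac{\sigma^2}{\epsilon},\ \sigma\sqrt{\frac{Mn}{\epsilon}}\Bigr\}\Bigr),
\]
where $R$ bounds the initial distance and $\sigma^2$ bounds the gradient variance at the minimizer. The lower bound covers all nonnegative stepsizes and all orders, even those chosen with full knowledge of the functions. The upper bound is attained by predetermined short steps, with uniform sampling followed by random reshuffling.
\end{abstract}

\section{Introduction}
We are interested in the finite-sum problem
\[
\min_{x\in\R^d}\ f(x):=\frac1n\sum_{i=1}^n f_i(x),\qquad n\ge2 .
\]
The strong convexity parameter of $f$ is scaled to one, so that the smoothness constant $M$ is also the condition number. We write $x_\star$ for the minimizer of $f$.

\begin{assumption}[Finite sum]\label{ass}
Each $f_i$ is convex and $M$-smooth, and $f$ is $1$-strongly convex. Moreover, $\norm{x_0-x_\star}\le R$ and $\frac1n\sum_{i=1}^n\norm{\nabla f_i(x_\star)}^2\le\sigma^2$.
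\end{assumption}

Let $\Pc(n,M,R,\sigma)$ be the set of instances $(f_1,\dots,f_n,x_0)$, in any dimension, that satisfy Assumption~\ref{ass}. The stochastic gradient (SG) method selects an index $i_k$ and a stepsize $\alpha_k$, and sets
\begin{equation}\label{eq:sg}
x_{k+1}=x_k-\alpha_k\nabla f_{i_k}(x_k),\qquad k=0,\dots,N-1 .
\end{equation}
Its classical guarantees use stepsizes of order at most $1/M$. Uniform sampling then needs $\mathcal O(M\log(R^2/\epsilon)+\sigma^2/\epsilon)$ iterations to reach mean-squared distance $\epsilon$~\cite{gower,stich}. Random reshuffling improves the noise term in long runs~\cite{mkr}.

For gradient descent (GD), the restriction to short steps is costly. The silver schedule of Altschuler and Parrilo~\cite{ap} needs only $\mathcal O(M^{\log_{1+\sqrt2}2}\log(1/\epsilon))$ iterations, where $\log_{1+\sqrt2}2\approx0.7864$. Among predetermined schedules this is optimal, as shown up to subpolynomial factors in~\cite{liuye} and up to constants in~\cite{jh}.

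Bai and Zhou~\cite{bz25,bz26} ask whether SG methods can also profit from large stepsizes. For unbiased oracles with uniformly bounded variance, they find the optimal one- and two-step schedules. They also show that a silver prefix beats every short-step schedule when the initial error is large relative to the noise. Under the same noise model, optimal schedules for convex problems with sufficiently large noise are derived in~\cite{gs,cr}, and semidefinite tools for stochastic worst-case analysis are developed in~\cite{rch,ho}. A uniform variance bound, however, fails for most finite sums, including least squares. Whether large stepsizes accelerate~\eqref{eq:sg} under Assumption~\ref{ass} is therefore a separate question.

Existing lower bounds do not answer it. Methods with memory need only about $n+\sqrt{nM}$ gradient evaluations per constant-factor reduction of the error~\cite{az,llz}, so information-theoretic bounds leave ample room for acceleration when $M\gg n$. Lower bounds specific to shuffled SG methods~\cite{ss20,rgp,ss21,rlp,cly} assume a constant stepsize. The closest ones are due to Cha, Lee, and Yun~\cite{cly}. In long runs, they obtain an objective gap of order $Mn\sigma^2/N^2$ for random reshuffling and of order $M\sigma^2/N^2$ for arbitrary permutations. We know of no comparable bound for general stepsize schedules, let alone adaptive ones.

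We compare two extreme ways of running~\eqref{eq:sg}. A \emph{predetermined scheme} fixes nonnegative stepsizes and a distribution of index sequences before seeing the instance. At the other extreme, stepsizes and indices are optimized after the instance has been revealed in full. The corresponding worst-case errors are
\begin{equation}\label{eq:minimax}
\D_N^\star:=\inf_{\substack{\text{predetermined}\\\text{schemes}}}\ \sup_{\Pc(n,M,R,\sigma)}\E\norm{x_N-x_\star}^2,
\qquad
\underline{\D}_N:=\sup_{\Pc(n,M,R,\sigma)}\ \inf_{\substack{\alpha_0,\dots,\alpha_{N-1}\ge0\\ i_0,\dots,i_{N-1}}}\norm{x_N-x_\star}^2 .
\end{equation}
Clearly $\underline\D_N\le\D_N^\star$. A lower bound on $\underline\D_N$ applies to every rule for choosing nonnegative stepsizes and indices. This includes line searches, Polyak stepsizes, clipping, importance sampling, and learned orders such as~\cite{grab}.

Our hard instances have one slow coordinate, along which progress must be made. Every component gradient that makes such progress also displaces the iterate sideways. A one-sided penalty then forces the iterate to give the progress back when it returns. One-sided functions were used earlier to turn oscillation into drift in~\cite{rgp,cly}, and to couple coordinates in deterministic lower bounds~\cite{mc,liuye}. The new ingredient is a potential showing that the loss is unavoidable for steps of every length and in every order.

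The paper makes three contributions.
\begin{enumerate}
\item We exhibit two functions on $\R^2$ with $\sigma=0$ on which every run of~\eqref{eq:sg}, with arbitrary real stepsizes, satisfies $\norm{x_k-x_\star}\ge(1-20/M)^kR$ (Theorem~\ref{thm:plane}). Similar bounds hold with nonnegative stepsizes for all mini-batches smaller than $n$ (Theorem~\ref{thm:batch}), and for strongly convex components under uniform sampling (Theorem~\ref{thm:sc}).
\item We prove that no nonnegative stepsizes and no order reduce the squared distance below a constant multiple of $\min\{R^2,\sigma^2/N,Mn\sigma^2/N^2\}$ (Theorems~\ref{thm:additive} and~\ref{thm:noise}). Besides removing the constant-stepsize assumption, this raises the bound of~\cite{cly} for arbitrary permutations by a factor $n$, in dimension $n$.
\item We conclude that both quantities in~\eqref{eq:minimax} lead to the same iteration complexity, which we determine up to absolute constants, without logarithmic gaps (Theorem~\ref{thm:main}).
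\end{enumerate}

\subsection{Notation}
All norms are Euclidean, and $(t)_+:=\max\{t,0\}$. For a vector $v\ne0$ we put $\hat v:=v/\norm v$, and $\hat0:=0$. In the hard instances, points are written $x=(u,v)$, where $u\in\R$ is the slow coordinate, and the minimizer is the origin. A prime marks the value of a quantity after one step. The noise rate that appears throughout is
\begin{equation}\label{eq:nu}
\nu_N:=\min\Bigl\{\frac1{\sqrt N},\ \frac{\sqrt{Mn}}{N}\Bigr\}.
\end{equation}

\section{A Short Stepsize Schedule for Finite Sums}
We first record the benchmark that large stepsizes would have to beat. It combines the standard recursions for uniform sampling~\cite{gower,stich} and random reshuffling~\cite{mkr}. We include the proof because we need a bound without logarithmic factors.

\begin{definition}[Short-step scheme]\label{def:short}
Let $q=\lfloor N/3\rfloor$. The scheme has up to three phases.
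\begin{enumerate}
\item[(i)] Take $q$ steps with independent uniform indices and stepsize $\frac1{2M}$.
\item[(ii)] Take $q$ steps with independent uniform indices and stepsizes $\frac{2}{j+4M}$, $j=0,\dots,q-1$.
\item[(iii)] If $N\ge32Mn$, run $K=\lfloor N/(3n)\rfloor$ epochs. Epoch $t=0,\dots,K-1$ visits the components in a fresh uniformly random order, with stepsize $\frac{3}{n(t+6M)}$.
\end{enumerate}
All remaining stepsizes are zero.
\end{definition}

\begin{proposition}[Performance of the short-step scheme]\label{prop:upper}
Under Assumption~\ref{ass}, the scheme in Definition~\ref{def:short} satisfies
\[
\E\norm{x_N-x_\star}^2\le2R^2e^{-N/(6M)}+768\,\sigma^2\nu_N^2 .
\]
\end{proposition}

\begin{proof}
Translate so that $x_\star=0$. For a uniform index $i$, co-coercivity gives $\E\norm{\nabla f_i(x)}^2\le2M\ip{\nabla f(x)}{x}+2\sigma^2$. Since $\ip{\nabla f(x)}x\ge\norm x^2$, a step with $\alpha\le\frac1{2M}$ satisfies
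\begin{equation}\label{eq:iid}
\E\norm{x'}^2\le(1-\alpha)\norm x^2+2\alpha^2\sigma^2 .
\end{equation}

Next consider an epoch $y_{j+1}=y_j-\alpha\nabla f_{\pi_j}(y_j)$, $j=0,\dots,n-1$, with $h:=n\alpha\le\frac1{2M}$. Put $d_j=\nabla f_{\pi_j}(y_j)-\nabla f_{\pi_j}(0)$ and $D=\sum_j\norm{d_j}^2$. Convexity and smoothness give
\[
\ip{\nabla f_{\pi_j}(y_j)}{y_0}\ge f_{\pi_j}(y_0)-f_{\pi_j}(0)+\tfrac1{2M}\norm{d_j}^2-\tfrac M2\norm{y_j-y_0}^2 .
\]
We have $y_n=y_0-\alpha\sum_jd_j$ because $\nabla f(0)=0$, and $f(y_0)-f(0)\ge\frac12\norm{y_0}^2$. Hence
\[
\norm{y_n}^2\le(1-h)\norm{y_0}^2-\tfrac\alpha MD+\alpha^2nD+\alpha M\sum_{j<n}\norm{y_j-y_0}^2 .
\]
For $l\ne l'$, the vectors $\nabla f_{\pi_l}(0)$ and $\nabla f_{\pi_{l'}}(0)$ have nonpositive expected inner product. Thus $\E\norm{y_j-y_0}^2\le2j\alpha^2(\E D+\sigma^2)$. The resulting coefficient of $\E D$ is at most $\frac\alpha M(-1+Mh+M^2h^2)\le0$, so
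\begin{equation}\label{eq:epoch}
\E\norm{y_n}^2\le(1-h)\norm{y_0}^2+Mh^3\sigma^2/n .
\end{equation}

Let $E=R^2e^{-q/(2M)}\le2R^2e^{-N/(6M)}$. By~\eqref{eq:iid}, the mean-squared error after phase~(i) is at most $E+\sigma^2/M$. After $j$ steps of phase~(ii) it is at most $E+8\sigma^2/a$ with $a=j+4M$. This follows by induction from $\frac{a-2}{a^2}+\frac1{a^2}\le\frac1{a+1}$. Phase~(ii) therefore ends with error at most $E+24\sigma^2/N$, which proves the claim when $N<32Mn$.

Suppose $N\ge32Mn$, and let $B=27M\sigma^2/n$. Then $24\sigma^2/N\le B/(6M)^2$. By~\eqref{eq:epoch} and $\frac{a-3}{a^3}+\frac1{a^3}\le\frac1{(a+1)^2}$, the error after $t$ epochs is at most $E+B/(t+6M)^2$. At $t=K$, this is at most $E+243Mn\sigma^2/N^2$.
\end{proof}

\section{Large Stepsize Schedules}
This section treats the case $\sigma=0$, in which all components are minimized at $x_\star$. There is no noise floor in this case, so it is the most favorable one for large stepsizes.

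\subsection{Two Components in the Plane}

\begin{theorem}[No acceleration]\label{thm:plane}
Let $n\ge2$ and $M\ge24$. There is an instance in $\Pc(n,M,R,0)$, with $d=2$ and only two distinct components, such that every run of~\eqref{eq:sg}, with arbitrary indices and arbitrary real stepsizes, satisfies
\[
\norm{x_k-x_\star}\ge\Bigl(1-\frac{20}M\Bigr)^kR\qquad\forall k\ge0 .
\]
\end{theorem}

\begin{proof}
Choose $\omega\in(0,\pi/2)$ with $\sin^2\omega=3/M$, and define
\begin{equation}\label{eq:F}
F(u,v)=\frac M4\Bigl[(u\sin\omega+v\cos\omega)^2+(v\cos3\omega-u\sin3\omega)_+^2\Bigr],\qquad f_i(u,v)=F\bigl(u,(-1)^iv\bigr).
\end{equation}
Each $f_i$ is convex and $M$-smooth and is minimized at the origin. Each parity accounts for at least a third of the indices. The first terms in~\eqref{eq:F} therefore contribute a Hessian of at least $\frac M3\operatorname{diag}(\sin^2\omega,\cos^2\omega)\succeq I$ to $f$.

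Put $\mathsf c=\cos2\omega=1-6/M$ and $\mathsf s=\sin2\omega$, and define
\[
\Phi(u,v)=u\cos\omega+|v|\sin\omega,\qquad \rho=\frac{\mathsf c^2-\mathsf s^2}{\mathsf c}=1-\frac{12}M-\frac6{M-6}\in\Bigl[1-\frac{20}M,\,1\Bigr).
\]
We claim that $\Phi(x)>0$ implies $\Phi(x-\alpha\nabla f_i(x))\ge\rho\,\Phi(x)$ for every $i$ and every $\alpha\in\R$. Since $\Phi$ is even in $v$, it suffices to treat $f_i=F$. In the orthonormal coordinates $p=u\cos\omega+v\sin\omega$ and $q=v\cos\omega-u\sin\omega$, we have
\[
F=\frac M4\bigl[(\mathsf cq+\mathsf sp)^2+(\mathsf cq-\mathsf sp)_+^2\bigr],\qquad\Phi=\max\{p,\ \mathsf cp-\mathsf sq\}.
\]

\emph{The case $\mathsf cq\le\mathsf sp$.} The gradient is a multiple of $(\mathsf s,\mathsf c)$, so the step leaves $\mathsf cp-\mathsf sq$ unchanged. Also $\mathsf cp-\mathsf sq\ge\rho p$. Whichever term attains $\Phi$, we obtain $\Phi'\ge\mathsf cp-\mathsf sq\ge\rho\Phi$.

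\emph{The case $\mathsf cq>\mathsf sp$.} Now $\mathsf cp-\mathsf sq<\rho p$, so $\Phi=p>0$. Locally $F=\frac M2(\mathsf s^2p^2+\mathsf c^2q^2)$. With $\tau=M\alpha$, the step gives $p'=(1-\tau\mathsf s^2)p$ and $q'=(1-\tau\mathsf c^2)q$. If $\tau\le1/\mathsf c^2$, then $p'\ge(1-\mathsf s^2/\mathsf c^2)p\ge\rho p$. If $\tau>1/\mathsf c^2$, then $q>\mathsf sp/\mathsf c$ yields
\[
\mathsf cp'-\mathsf sq'\ge\mathsf c(1-\tau\mathsf s^2)p+\frac{\mathsf s^2}{\mathsf c}(\tau\mathsf c^2-1)p=\rho p .
\]

This proves the claim. Take $x_0=R(\cos\omega,\sin\omega)$, so that $\Phi(x_0)=R$. The theorem follows from $\Phi(x)\le\norm x$.
\end{proof}

\begin{rem}
Theorem~\ref{thm:plane} is consistent with the positive results of~\cite{bz26}. There, the gradient error is bounded uniformly, so it is negligible far from the minimizer. In~\eqref{eq:F}, the difference between the component gradients grows with the distance to $x_\star$, so no such initial phase exists.
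\end{rem}

\subsection{Two Building Blocks}
The remaining lower bounds use a higher-dimensional version of the second term in~\eqref{eq:F}. Outside a cone around the slow axis, it pulls $v$ toward zero and simultaneously pushes $u$ away from the minimizer.

\begin{lemma}[Cone penalty]\label{lem:cone}
For $c,L>0$ and $G\in(0,\infty]$, there is a convex, $(1+c^2)L$-smooth function $P_{c,L,G}$ with $\nabla P_{c,L,G}(0)=0$ such that, whenever $u+c\norm v\ge0$,
\begin{equation}\label{eq:cone}
\nabla P_{c,L,G}(u,v)=\lambda\cdot(-c,\hat v),\qquad\lambda=\min\bigl\{L(\norm v-cu)_+,\ G\bigr\}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathcal C=\{\norm v\le cu\}$, whose polar cone is $\mathcal C^\circ=\{u\le-c\norm v\}$. With $\Lambda=(1+c^2)L$, define
\[
P_{c,L,G}(x)=\max\Bigl\{\ip xy-\tfrac1{2\Lambda}\norm y^2:\ y\in\mathcal C^\circ,\ \norm y\le G\sqrt{1+c^2}\Bigr\}.
\]
This is the conjugate of a $\frac1\Lambda$-strongly convex function. Hence it is convex and $\Lambda$-smooth, and its gradient is the maximizer $y$. For $x\in\mathcal C$, the maximizer is zero. For $x\notin\mathcal C$ with $u+c\norm v\ge0$, we have $v\neq0$ and
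\[
x=\frac{\norm v-cu}{1+c^2}(-c,\hat v)+\frac{u+c\norm v}{1+c^2}(1,c\hat v).
\]
The second summand lies in $\mathcal C$. Its inner product with $y\in\mathcal C^\circ$ is therefore nonpositive, and it vanishes on the ray through $(-c,\hat v)\in\mathcal C^\circ$. The maximizer lies on this ray, and maximizing along the ray gives~\eqref{eq:cone}.
\end{proof}

The sideways directions are the vertices $\zeta_1,\dots,\zeta_n\in\R^{n-1}$ of a regular simplex. They are unit vectors with
\[
\ip{\zeta_i}{\zeta_j}=-\tfrac1{n-1}\ \ (i\ne j),\qquad\sum_i\zeta_i=0,\qquad\frac1n\sum_i\zeta_i\zeta_i^{\mathsf T}=\frac1{n-1}I .
\]
As is well known in vector balancing, a few of them cannot cancel.

\begin{lemma}[No early cancellation]\label{lem:simplex}
If $a\in\R^n$ has at most $m\le n$ nonzero entries, then
\[
\Bigl\lVert\sum_ia_i\zeta_i\Bigr\rVert^2\ge\frac{n-m}{m(n-1)}\Bigl(\sum_ia_i\Bigr)^2 .
\]
For $m\le n/2$, the coefficient is at least $\frac1{2m}$.
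\end{lemma}

\begin{proof}
The left-hand side equals $\bigl(n\norm a^2-(\sum_ia_i)^2\bigr)/(n-1)$, and $\norm a^2\ge(\sum_ia_i)^2/m$.
\end{proof}

\subsection{Mini-Batches and Strongly Convex Components}
One might hope to restore acceleration by averaging several gradients. Consider the update
\begin{equation}\label{eq:batch}
x_{k+1}=x_k-\alpha_k\sum_{i=1}^n\pi_{k,i}\nabla f_i(x_k),
\end{equation}
where $\alpha_k\ge0$ and $\pi_k$ is any probability vector with at most $b$ nonzero entries.

\begin{theorem}[Mini-batches]\label{thm:batch}
Let $1\le b<n$, $\delta^2=\frac{n-b}{b(n-1)}$, and $M\ge\max\{4n,100/\delta^2\}$. There is an instance in $\Pc(n,M,R,0)$ with $d=n$ on which every run of~\eqref{eq:batch} satisfies
\[
\norm{x_k-x_\star}\ge\Bigl(1-\frac{88}{\delta^2M}\Bigr)^kR\qquad\forall k\ge0 .
\]
\end{theorem}

\begin{proof}
See Appendix~\ref{app:A}.
\end{proof}

For fixed $n$ and $M\to\infty$, the silver exponent is thus available only with the full batch. Omitting one component per step already restores the linear dependence on $M$. The factor $\delta^2$ is the coefficient of the component smoothness constant in the short-step mini-batch analysis of~\cite{gower}.

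The components above are convex but not strongly convex. For arbitrary orders this is necessary: if $\sigma=0$ and $f_1$ is $1$-strongly convex, one can run the silver schedule on $f_1$ alone. Under uniform sampling, strong convexity of the components does not help.

\begin{theorem}[Strongly convex components]\label{thm:sc}
Let $n$ be even and $M\ge204$. There is an instance in $\Pc(n,M,R,0)$, with $d=2$ and every $f_i$ being $1$-strongly convex, that has the following property. If, for every $k$, $\alpha_k\ge0$ and $i_k$ is uniform conditionally on $(x_0,\dots,x_k,\alpha_k)$, then
\[
\E\norm{x_k-x_\star}\ge\Bigl(1-\frac{176}M\Bigr)^kR\qquad\forall k\ge0 .
\]
\end{theorem}

\begin{proof}
See Appendix~\ref{app:A}.
\end{proof}

\section{Optimal Complexity for Arbitrary Stepsizes and Orders}
We now allow $\sigma>0$. A well-chosen order can make the noise of different steps cancel, and the question is how far this can go.

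\subsection{Lower Bounds on the Noise Term}
Our first bound uses purely additive noise. It covers stepsizes up to the inverse of the strong convexity parameter, a range that contains all silver stepsizes.

\begin{theorem}[Additive noise]\label{thm:additive}
Let $n\ge2$, $M\ge3$, and $N\ge1$. There is an instance in $\Pc(n,M,R,\sigma)$ with $d=n$ in which every $f_i$ is $1$-strongly convex and $\nabla f_i-\nabla f$ is a constant vector of norm $\sigma$, such that every run of~\eqref{eq:sg} with arbitrary indices and stepsizes in $[0,1]$ satisfies
\[
\norm{x_N-x_\star}\ge\frac18\min\Bigl\{R,\ \frac{\sigma\nu_N}{300}\Bigr\}.
\]
\end{theorem}

\begin{proof}
See Appendix~\ref{app:B}.
\end{proof}

Under uniform sampling, this instance is a finite-support, bounded-variance oracle of the kind studied in~\cite{bz25,bz26}. It also satisfies the uniform bound on $\norm{\nabla f_i-\nabla f}$ used in~\cite{cly}.

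The proof of Theorem~\ref{thm:additive} writes the iterates as convex combinations, which fails for stepsizes above one. To remove that restriction, we add the mechanism of Theorem~\ref{thm:plane}.

\begin{theorem}[Unrestricted stepsizes]\label{thm:noise}
Let $n\ge2$, $M\ge450$, and $N\ge1$. There is an instance in $\Pc(n,M,R,\sigma)$ with $d=n$ such that every run of~\eqref{eq:sg} with arbitrary indices and nonnegative stepsizes satisfies
\[
\norm{x_N-x_\star}\ge\frac13\min\Bigl\{R,\ \frac{\sigma\nu_N}{30000}\Bigr\}.
\]
\end{theorem}

\begin{proof}
See Appendix~\ref{app:C}.
\end{proof}

Both proofs rest on the same dichotomy. When $\norm v$ is large, the cone penalty pushes $u$ away from the minimizer. When $\norm v$ is small, $u$ can decrease. By Lemma~\ref{lem:simplex}, however, $\norm v$ stays small over a window of at most $n/2$ steps only if the total stepsize in that window is small.

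\subsection{Complexity Analysis}

\begin{theorem}[Optimal complexity of the SG method]\label{thm:main}
Let $n\ge2$, $M\ge450$, $N\ge1$, and $\Delta_N=\min\{R^2,\sigma^2/N,Mn\sigma^2/N^2\}$. Then
\begin{equation}\label{eq:main}
\tfrac12R^2e^{-42N/M}+10^{-11}\Delta_N\ \le\ \underline\D_N\ \le\ \D_N^\star\ \le\ 2R^2e^{-N/(6M)}+768\,\Delta_N .
\end{equation}
For $0<\epsilon\le R^2/10$, the smallest $N$ with $\underline\D_N\le\epsilon$ and the smallest $N$ with $\D_N^\star\le\epsilon$ are both
\begin{equation}\label{eq:complexity}
\Theta\Bigl(M\log\frac{R^2}\epsilon+\min\Bigl\{\frac{\sigma^2}\epsilon,\ \sigma\sqrt{\frac{Mn}\epsilon}\Bigr\}\Bigr),
\end{equation}
with absolute implied constants.
\end{theorem}

\begin{proof}
Theorem~\ref{thm:plane} gives $\underline\D_N\ge(1-20/M)^{2N}R^2\ge R^2e^{-42N/M}$. Theorem~\ref{thm:noise} gives $\underline\D_N\ge\frac19\min\{R^2,\sigma^2\nu_N^2/30000^2\}$. Averaging the two proves the lower bound in~\eqref{eq:main}. The upper bound follows from Proposition~\ref{prop:upper} if $\Delta_N<R^2$, and from zero stepsizes otherwise.

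Suppose $\underline\D_N\le\epsilon\le R^2/10$. The first lower bound forces $N\ge\frac M{42}\log(R^2/\epsilon)$. The second forces $\sigma^2\nu_N^2=\mathcal O(\epsilon)$, that is, $N=\Omega(\min\{\sigma^2/\epsilon,\sigma\sqrt{Mn/\epsilon}\})$. Conversely, Proposition~\ref{prop:upper} gives $\D_N^\star\le\epsilon$ once $N\ge6M\log(4R^2/\epsilon)$ and $\sigma^2\nu_N^2\le\epsilon/1536$.
\end{proof}

In the worst case, then, no order improves the rate of uniform sampling during the first $M$ passes over the data, and no order improves the rate of random reshuffling afterwards. Rescaling extends the obstruction to convex problems.

\begin{cor}[Convex finite sums]
There is an absolute constant $c_0>0$ with the following property. For all $n\ge2$, $N\ge1$, $M,R>0$, and $\sigma\ge0$, there is an instance satisfying Assumption~\ref{ass}, except possibly the $1$-strong convexity, on which every run of~\eqref{eq:sg} with nonnegative stepsizes satisfies
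\[
f(x_N)-f(x_\star)\ge c_0\Bigl(\frac{MR^2}N+\min\Bigl\{MR^2,\ \frac{\sigma R}{\sqrt N},\ \frac{(Mn\sigma^2R^4)^{1/3}}{N^{2/3}}\Bigr\}\Bigr).
\]
\end{cor}

\begin{proof}
Multiplying an instance of $\Pc(n,M/\mu,R,\sigma/\mu)$ by $\mu>0$ does not change its set of runs, and gives $f(x_N)-f(x_\star)\ge\frac\mu2\norm{x_N-x_\star}^2$. With $\mu=M/(40N)$, Theorem~\ref{thm:plane} gives $\norm{x_N-x_\star}\ge R/2$. If $\sigma>0$, the choice $\mu=\min\{M/450,\ \sigma/(R\sqrt N),\ (Mn\sigma^2/(RN)^2)^{1/3}\}$ in Theorem~\ref{thm:noise} gives $\norm{x_N-x_\star}\ge R/90000$. Take the worse of the two instances.
\end{proof}

\begin{rem}[Dimension]
If $p\ge2$ divides $n$, we can repeat each component of a $p$-component instance. Theorems~\ref{thm:additive} and~\ref{thm:noise} then hold in dimension $p$, with $p$ in place of $n$ in~\eqref{eq:nu}. In particular, for even $n$ and $N\ge M$, the order $M\sigma^2/N^2$ of~\cite{cly} holds in the plane for all nonnegative stepsizes, provided it is below $R^2$. Gains from balanced orders~\cite{grab} must therefore depend on the dimension or on further structure.
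\end{rem}

\section{Conclusion}
For the SG method on smooth strongly convex finite sums, stepsizes and sampling orders cannot improve on the classical short-step rates by more than a constant factor in the number of iterations. The optimal complexity is~\eqref{eq:complexity}, whether the scheme is fixed in advance or tailored to the instance. The acceleration that large stepsizes give to GD is lost with two components, in two dimensions, and with no noise at the minimizer. Any worst-case improvement must come from extra assumptions, such as a uniform variance bound, or from a different update, such as full gradients, momentum, or variance reduction.

Three limits of the results should be noted. They concern the last iterate, whereas the constant-stepsize bounds of~\cite{cly} also cover certain weighted averages. Negative stepsizes are covered for the first term of~\eqref{eq:complexity} but not for the second. Finally, the constants, including the threshold $M\ge450$, have not been optimized.

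\appendix
\section{Proofs of Theorems~\ref{thm:batch} and~\ref{thm:sc}}\label{app:A}
Both proofs use $\theta^2=4/M$, a slope $\beta\ge\theta$, and
\[
P=P_{5\beta,\theta^{-2},\infty},\qquad\Phi(u,v)=u+\beta\norm v,\qquad x_0=\frac{R\,(1,\beta\hat v_0)}{\sqrt{1+\beta^2}},
\]
where $\hat v_0$ is any unit vector. Then $\Phi(x)\le\sqrt{1+\beta^2}\,\norm x$, with equality at $x_0$. It therefore suffices to bound the decay of $\Phi$.

Wherever $\Phi>0$, formula~\eqref{eq:cone} applies with $\lambda=\theta^{-2}(\norm v-5\beta u)_+$. Call such a point \emph{far} if $\norm v\ge11\beta u$, and \emph{near} otherwise. For any direction $g=(g_u,g_v)$ and $\alpha\ge0$, the triangle inequality gives
\begin{equation}\label{eq:tri}
\Phi(x-\alpha g)\ge\Phi(x)-\alpha\bigl(g_u+\beta\norm{g_v}\bigr).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:batch}]
Let $\beta=\theta/\delta$, so that $\theta\le\beta\le1/5$. Define
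\[
f_i(x)=\tfrac12r_i(x)^2+P(x),\qquad r_i(x)=u+\ip{\zeta_i}v/\theta .
\]
Each $f_i$ is convex and minimized at the origin, with smoothness constant at most $1+3\theta^{-2}\le M$. The average of the quadratic terms has Hessian $\operatorname{diag}(1,\frac{1}{\theta^2(n-1)}I)\succeq I$. The direction used in~\eqref{eq:batch} is
\[
g_u=\sum_i\pi_ir_i-5\beta\lambda,\qquad g_v=\frac1\theta\sum_i\pi_ir_i\zeta_i+\lambda\hat v .
\]

At a far point, $\lambda=\theta^{-2}(\norm v-5\beta u)$. Using $|r_i|\le|u|+\norm v/\theta$ and $\theta\le\beta$, we obtain
\[
g_u+\beta\norm{g_v}\le\frac{2\beta}{\theta}\Bigl(|u|+\frac{\norm v}\theta\Bigr)-4\beta\lambda\le\frac{2\beta}{\theta^2}\bigl(\beta|u|+10\beta u-\norm v\bigr)\le0 .
\]
Hence $\Phi'\ge\Phi$ by~\eqref{eq:tri}.

At a near point, Lemma~\ref{lem:simplex} gives $\beta\norm{g_v}\ge|\sum_i\pi_ir_i|-\beta\lambda\ge g_u$. Thus $u'\ge u-\beta\norm{v'-v}$, and
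\[
\Phi'\ge u-\beta\norm v\ge\frac{1-11\beta^2}{1+11\beta^2}\,\Phi\ge(1-22\beta^2)\,\Phi .
\]
Since $22\beta^2=88/(\delta^2M)<1$, the potential stays positive, and the theorem follows by induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sc}]
Let $\beta=2\theta$ and $v\in\R$, and define
\[
f_i(x)=\tfrac12\norm x^2+\tfrac12\bigl(u+(-1)^iv/\theta\bigr)^2+P(x).
\]
Each $f_i$ is $1$-strongly convex and minimized at the origin, with smoothness constant at most $102+M/2\le M$. Where $\Phi>0$, the gradient $g=\nabla f(x)$ has $g_u=2u-5\beta\lambda$ and $g_v=(1+\theta^{-2})v+\lambda\hat v$. Expectations below are conditional on the current point and stepsize.

At a far point,
\[
g_u+\beta|g_v|\le2u+\frac{2\beta}{\theta^2}|v|-4\beta\lambda=\frac{2\beta}{\theta^2}\Bigl(\frac{41}4\beta u-|v|\Bigr)\le0 .
\]
Jensen's inequality and~\eqref{eq:tri} give $\E\Phi'\ge\Phi$.

At a near point, $u>0$ and $\E u'\ge u-2\alpha u$. The two equally likely values of $v'$ differ by $2\alpha u/\theta$, so $\beta\,\E|v'|\ge2\alpha u$. Hence $\E\Phi'\ge u\ge(1-11\beta^2)\Phi$.

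In both cases $\E(\Phi')_+\ge(1-176/M)(\Phi)_+$. This inequality is trivial when $\Phi\le0$. Iterating it proves the theorem.
\end{proof}

\section{Proof of Theorem~\ref{thm:additive}}\label{app:B}
We may assume $R,\sigma>0$. Set
\[
m=\min\Bigl\{\Bigl\lceil\frac N{M-2}\Bigr\rceil,\Bigl\lfloor\frac n2\Bigr\rfloor\Bigr\},\qquad\theta^2=\max\Bigl\{\frac1{M-2},\frac mN\Bigr\},\qquad U=\min\Bigl\{R,\frac{\sigma\nu_N}{300}\Bigr\}.
\]
Then $m\le N$, $\theta^2/m\ge1/N$, and $m/\theta^2\ge\min\{N,Mn/9\}$. Consequently,
\begin{equation}\label{eq:Bpar}
\frac U\theta\le\frac\sigma{2\sqrt{2m}}\qquad\text{and}\qquad\frac{N\theta U}{\sigma\sqrt m}\le\frac1{100}.
\end{equation}

\noindent\textbf{The instance.}
Let $x_0=(U,0)$ and
\[
f_i(x)=\tfrac12\norm x^2+\sigma\ip{\zeta_i}v+P_{\theta,\theta^{-2},U/\theta}(x).
\]
The smoothness constant is at most $2+\theta^{-2}\le M$, the minimizer of $f$ is the origin, and $\nabla f_i-\nabla f=(0,\sigma\zeta_i)$. As long as $u_k\ge0$, formula~\eqref{eq:cone} gives
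\[
u_{k+1}=(1-\alpha_k)u_k+\alpha_k\theta\lambda_k,\qquad v_{k+1}=(1-\alpha_k)v_k-\alpha_k(\sigma\zeta_{i_k}+\lambda_k\hat v_k),
\]
with $0\le\theta\lambda_k\le U$. By induction, $u_k\in[0,U]$ for all $k$. Call an index $k<N$ \emph{near} if $\norm{v_k}<2\theta U$, and \emph{far} otherwise. At a far index, $\theta\lambda_k=U$.

Put $\Pi_k=\prod_{j=k}^{N-1}(1-\alpha_j)\in[0,1]$ and $a_k=\alpha_k\Pi_{k+1}\ge0$, so that $\Pi_0+\sum_ka_k=1$. Let $A$ be the sum of $a_k$ over the near indices. Unrolling the recursion for $u$ gives
\begin{equation}\label{eq:Bu}
u_N\ge(1-A)\,U .
\end{equation}
The vectors $\tilde v_k=\Pi_kv_k$ satisfy $\tilde v_{k+1}=\tilde v_k-a_k(\sigma\zeta_{i_k}+\lambda_k\hat v_k)$, and $\norm{\tilde v_k}\le2\theta U$ at near indices. We may assume $\norm{v_N}\le U$, since otherwise the theorem already holds.

\medskip\noindent\textbf{Bounding the near weight.}
Split $\{0,\dots,N-1\}$ into at most $2N/m$ blocks of at most $m$ consecutive indices. Consider a block that contains a near index, and let $k\le l$ be its first and last near indices. Lemma~\ref{lem:simplex} and~\eqref{eq:Bpar} give
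\[
4\theta U\ge\norm{\tilde v_l-\tilde v_k}\ge\Bigl(\frac\sigma{\sqrt{2m}}-\frac U\theta\Bigr)\sum_{j=k}^{l-1}a_j\ge\frac{\sigma}{2\sqrt{2m}}\sum_{j=k}^{l-1}a_j .
\]
To bound $a_l$, let $l'$ be the next near index after $l$, or $l'=N$ if there is none. Every vector $\sigma\zeta_{i_j}+\lambda_j\hat v_j$ has norm in $[\sigma/2,3\sigma/2]$, so
\[
\frac\sigma2\,a_l\le\norm{\tilde v_l}+\norm{\tilde v_{l'}}+\frac{3\sigma}2\sum_{l<j<l'}a_j .
\]
The ranges $l<j<l'$ of different blocks are disjoint and contain only far indices, whose total weight is at most $1-A$. The case $l'=N$ occurs only once. Summing over the blocks and using~\eqref{eq:Bpar} and $U\le\sigma/300$, we find
\[
A\le\frac{2N}m\bigl(8\sqrt{2m}+8\bigr)\frac{\theta U}\sigma+3(1-A)+\frac{2U}\sigma\le0.4+3(1-A)+\frac1{150}.
\]
Hence $A\le7/8$, and~\eqref{eq:Bu} gives $\norm{x_N}\ge U/8$. \qed

\section{Proof of Theorem~\ref{thm:noise}}\label{app:C}
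We may assume $R,\sigma>0$. Set
\[
m=\min\Bigl\{\Bigl\lceil\frac{450N}M\Bigr\rceil,\Bigl\lfloor\frac n2\Bigr\rfloor\Bigr\},\quad\theta^2=\max\Bigl\{\frac3M,\frac m{150N}\Bigr\},\quad U=\min\Bigl\{R,\frac{\sigma\nu_N}{30000}\Bigr\},\quad\Sigma=\theta\sigma .
\]
Then $m\le N$, $\theta^2\le\frac1{150}$, $\theta^2/m\ge\frac1{150N}$, and $m/\theta^2\ge\min\{150N,Mn/9\}$. Consequently,
\begin{equation}\label{eq:Cpar}
44\sqrt{2m}\;U\le\Sigma\qquad\text{and}\qquad9600\,N\theta^2U\le\sqrt m\;\Sigma .
\end{equation}

\subsection{The Instance}
Let $x_0=(U,0)$ and
\[
f_i(x)=\frac12\Bigl(u+\frac{\ip{\zeta_i}v}\theta\Bigr)^2+\frac12\bigl(\norm v^2-\ip{\zeta_i}v^2\bigr)+\sigma\ip{\zeta_i}v+P_{5\theta,\theta^{-2},\infty}(x).
\]
The two quadratic terms are convex and act on orthogonal subspaces. Thus $f_i$ is convex, with smoothness constant at most $26+2\theta^{-2}\le M$. Since $\sum_i\zeta_i=0$ and $\theta\le1$, the average of the quadratic terms has Hessian at least $I$. Also $\nabla f_i(0)=(0,\sigma\zeta_i)$. The instance therefore belongs to $\Pc(n,M,R,\sigma)$, with $x_\star=0$.

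Write $w=v/\theta$ and $s=\norm w$. We use the potential
\[
\Phi=u+\theta^2\Psi(s),\qquad\Psi(s)=\int_0^s\chi(r)\,dr,\qquad\chi(r)=\frac{2r}{\Sigma+2r}.
\]
The function $\chi$ is increasing with values in $[0,1)$, so $\Psi$ is convex and
\begin{equation}\label{eq:Cphi}
u\le\Phi\le u+\theta\norm v\le\sqrt{1+\theta^2}\,\norm x .
\end{equation}
In particular, formula~\eqref{eq:cone} applies wherever $\Phi>0$. Consider a step from such a point, with index $i$ and stepsize $\alpha=\theta^2\eta\ge0$. With $t=\ip{\zeta_i}w$ and $e=(s-5u)_+$, the update is
\begin{equation}\label{eq:Cstep}
u'=u+\theta^2\eta z,\qquad w'=w-\eta y,\end{equation}
where
\[
z=5e-u-t,\qquad y=\Sigma\zeta_i+o,\qquad o=(u+t)\zeta_i+\theta^2(w-t\zeta_i)+e\hat w .
\]
Because $\norm{t\zeta_i+\theta^2(w-t\zeta_i)}\le s$, we have $\norm o\le|u|+s+e$. Call a point \emph{near} if $s<13u$, and \emph{far} otherwise.

\subsection{One Step}
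\begin{lemma}\label{lem:Cone}
Consider the step~\eqref{eq:Cstep} from a point with $\Phi>0$.
\begin{enumerate}
\item[(i)] If the point is far, then $\norm o\le z$ and $\Phi'\ge\Phi$.
\item[(ii)] If the point is near, then $\norm o\le22u$, $-z\le6u$, and $\Phi'\ge u-16\theta^2u\,\chi(3u)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Here $e=s-5u$, so $z\ge4s-26u$ and $\norm o\le2s+|u|-5u$. If $u\ge0$, then $s\ge13u$ gives $z\ge2s\ge\norm o$. If $u<0$, then $z\ge2s+6|u|\ge\norm o$. In both cases $z\ge2s$, so $\chi(s)\le z/(\Sigma+z)$. Since $\norm y\le\Sigma+z$, we get $\chi(s)\norm y\le z$. By convexity,
\[
\Psi(s')\ge\Psi(s)+\chi(s)(s'-s)\ge\Psi(s)-\chi(s)\,\eta\norm y\ge\Psi(s)-\eta z .
\]
Together with~\eqref{eq:Cstep}, this gives $\Phi'\ge\Phi$.

(ii) Here $u>0$, $s\le13u$, and $e\le8u$, so $\norm o\le22u$. Also $-z\le u+s-5(s-5u)_+\le6u$. If $z<0$, then
\[
\norm y\ge\ip y{\zeta_i}\ge\Sigma+u+t-e\ge\Sigma-z,\qquad\text{so}\qquad-z\le\frac{-z}{\Sigma-z}\norm y\le\chi(3u)\norm y .
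\]
The inequality $-z\le\chi(3u)\norm y$ is trivial if $z\ge0$. As $\eta\norm y=\norm{w'-w}\le s+s'$, we obtain $u'\ge u-\theta^2\chi(3u)(s+s')$. Convexity gives $\Psi(s')\ge\chi(3u)(s'-3u)$. Hence
\[
\Phi'\ge u-\theta^2\chi(3u)(s+3u)\ge u-16\theta^2u\,\chi(3u).\qedhere
\]
\end{proof}

The initial point is near, with $\Phi=U>0$, and $16\theta^2<1$. By Lemma~\ref{lem:Cone}, $\Phi>0$ along the whole run. We call $k$ a \emph{near time} if $x_k$ is near, and a \emph{far time} otherwise.

\subsection{Progress Between Near Times}
\begin{lemma}\label{lem:Ctimes}
Let $k<l$ be near times.
\begin{enumerate}
\item[(i)] If there is no near time strictly between them, then
\[
u_k-u_l\le29\theta^2u_k\min\{1,\ 26u_k/\Sigma\}.
\]
\item[(ii)] If $l-k\le m$ and $u_j\le U$ at every near time $j\in[k,l]$, then
\[
u_k-u_l\le442\sqrt m\;\theta^2U^2/\Sigma .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We may assume $u_l\le u_k$. Then $s_l\le13u_k$, so $\Psi(s_l)\le13u_k\chi(13u_k)$. By Lemma~\ref{lem:Cone},
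\[
u_l+\theta^2\Psi(s_l)=\Phi_l\ge\Phi_{k+1}\ge u_k-16\theta^2u_k\chi(3u_k).
\]
Thus $u_k-u_l\le29\theta^2u_k\chi(13u_k)$, and $\chi(13u_k)\le\min\{1,26u_k/\Sigma\}$.

(ii) Among the times $j=k,\dots,l-1$, let $T$ be the sum of $\eta_j$ over the near ones. Let $Z\ge0$ be the sum of $\eta_jz_j$ over the far ones. At most $m\le n/2$ distinct components are used. Lemmas~\ref{lem:simplex} and~\ref{lem:Cone} and~\eqref{eq:Cpar} therefore give
\[
26U\ge\norm{w_k-w_l}\ge\Sigma\Bigl\lVert\sum_j\eta_j\zeta_{i_j}\Bigr\rVert-\sum_j\eta_j\norm{o_j}\ge\frac{\Sigma\,T}{\sqrt{2m}}-22UT-Z\ge\frac{\Sigma\,T}{2\sqrt{2m}}-Z .
\]
Let $\varepsilon=12\sqrt{2m}\,U/\Sigma$, which is less than one by~\eqref{eq:Cpar}. The last display gives $6UT\le\varepsilon(26U+Z)$. By~\eqref{eq:Cstep} and Lemma~\ref{lem:Cone}(ii),
\[
u_k-u_l\le\theta^2(6UT-Z)\le26\,\theta^2\varepsilon U\le442\sqrt m\;\theta^2U^2/\Sigma .\qedhere
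\]
\end{proof}

\subsection{Completing the Proof}
We claim that $u_l\ge U/2$ at every near time $l\le N$. Suppose $u_l<U$. Let $k_0<l$ be the last near time before $l$ with $u_{k_0}\ge U$. It exists because $u_0=U$. Let $k_1\le l$ be the next near time after $k_0$. By Lemma~\ref{lem:Ctimes}(i),
\[
u_{k_1}\ge(1-29\theta^2)\,u_{k_0}\ge\tfrac34U .
\]

Every near time $j\in[k_1,l]$ has $u_j<U$. Split $\{k_1,\dots,l\}$ into at most $\lceil N/m\rceil\le2N/m$ blocks of at most $m$ consecutive times. From the first to the last near time of a block, Lemma~\ref{lem:Ctimes}(ii) bounds the decrease of $u$. From the last near time of a block to the next near time, Lemma~\ref{lem:Ctimes}(i) bounds the decrease by $754\,\theta^2U^2/\Sigma$. By~\eqref{eq:Cpar},
\[
u_{k_1}-u_l\le\frac{2N}m\bigl(442\sqrt m+754\bigr)\frac{\theta^2U^2}\Sigma\le\frac{2400\,N\theta^2U^2}{\sqrt m\;\Sigma}\le\frac U4 .
\]
This proves the claim.

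If $N$ is a near time, then $\norm{x_N}\ge u_N\ge U/2$. Otherwise, let $l<N$ be the last near time. Lemma~\ref{lem:Cone} gives $\Phi_N\ge\Phi_{l+1}\ge(1-16\theta^2)U/2$. By~\eqref{eq:Cphi} and $\theta^2\le\frac1{150}$, we conclude that $\norm{x_N}\ge U/3$. \qed

\end{document}
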